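\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\hr}{\widehat r}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{The Riemann problem for multiphase flow in porous media.\\
Arbitrary data, gravity, and umbilic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Buckley--Leverett system for any number of immiscible phases, with gravity and with strictly convex mobilities of Corey type. We prove that the Riemann problem is solvable for every pair of states in the closed saturation simplex, and that all shocks are resolved by chains of traveling waves. The solution is a limit of self-similar diffusive approximations, which may include capillarity. For twice differentiable mobilities with positive second derivative, these approximations have uniformly bounded variation away from the speed $x/t=0$, and on the whole line if the flow is co-current. Umbilic points of any multiplicity are allowed. In particular, the quadratic three-phase model has an admissible Riemann solution of bounded variation for all viscosities and all data.
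\end{abstract}

\section{Introduction}

The one-dimensional flow of $N\ge2$ immiscible, incompressible fluids in a porous medium is governed by the system
\begin{equation}\label{sys}
\del_t s+\del_x f(s)=0,\qquad f_i(s)=m_i(s_i)\,\bigl(P(s)+g_i\bigr),\qquad
P(s)=\frac{q-\sum_j g_j\,m_j(s_j)}{\sum_j m_j(s_j)},
\end{equation}
which we supplement with the Riemann data
\begin{equation}\label{data}
s(0,x)=s_l\ \text{ for }x<0;\qquad s_r\ \text{ for }x>0 .
\end{equation}
The saturations $s=(s_1,\dots,s_N)$ range over the simplex $\Sigma=\{s_i\ge0,\ \sum s_i=1\}$, with tangent space $T=\{\sum u_i=0\}$. The total velocity $q$ and the gravity coefficients $g_i$ are real constants, and $-P$ is the pressure gradient. The mobilities satisfy
\begin{equation}\label{H1}
m_i\in C^1[0,1]\ \text{ is strictly convex},\qquad m_i(0)=m_i'(0)=0 .
\end{equation}
Corey's laws $m_i(\zeta)=\zeta^{n_i}/\nu_i$, with exponents $n_i>1$ and viscosities $\nu_i>0$, are the main example.

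For $N=2$ the system is a scalar law. For $N=3$ strict hyperbolicity fails at umbilic points \cite{SS}, and Riemann solutions may contain undercompressive shocks, which depend on the diffusion \cite{IMP,LLPM}. The problem has been attacked mostly by constructing wave curves, for quadratic mobilities. Isaacson, Marchesin, Plohr, and Temple \cite{IMPT} treated equal viscosities. Azevedo et al.\ \cite{A1,A2} treated injection into a reservoir containing only oil, and Andrade et al.\ \cite{And} enlarged the set of right-hand states. In the recent work \cite{LFSM}, $s_l$ lies on one edge of the triangle, $s_r$ covers most of the triangle, the viscosity ratios are restricted, and the shock profiles are checked numerically. Special configurations with gravity are solved in \cite{RM}. Juanes and Patzek \cite{JP} give a complete solution for a different, strictly hyperbolic class of models. To our knowledge, existence for all data has remained open even for the quadratic three-phase model with general viscosities.

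We do not construct wave curves. Instead we use the self-similar regularization of Dafermos \cite{D1,D2},
\begin{equation}\label{visc}
\del_t s+\del_x f(s)=\eps\,t\,\del_x\bigl(B(s)\,\del_x s\bigr),
\end{equation}
with the diffusion matrix
\begin{equation}\label{B}
(B(s)u)_i=u_i+m_i(s_i)\Bigl((Ku)_i-\frac{\sum_j m_j(s_j)(Ku)_j}{\sum_j m_j(s_j)}\Bigr),\qquad u\in T .
\end{equation}
Here $K=K(s)$ is any Lipschitz continuous, symmetric matrix with $u\cdot Ku\ge0$ on $T$. The choice $K=0$ gives the identity matrix used in \cite{A2,And,LFSM}. When $K$ is the Jacobian of the capillary pressures, the second term is the capillary diffusion given by Darcy's law. No bound is imposed on $K$, so the first term may be arbitrarily small in comparison.

Variation bounds for \eqref{visc} are known for large data and certain systems of two equations \cite{D1,DD}. For general systems they were proved by Tzavaras \cite{T} when $B=\Id$ and by Joseph and LeFloch \cite{JL} when $B$ is close to $\Id$, assuming strict hyperbolicity and small data. Neither assumption is available here. We use the generalized eigenvalue problem of \cite{JL}, and the decomposition into exponential waves of \cite{T,JL}, to obtain a local estimate at a scale given by the distance to the umbilic set. The main work is to sum these local estimates.

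\section{Main results}

Set $A=Df$ and $y=x/t$, and fix $L\ge 1+\operatorname{Lip}(f)+\max_{i,s}|(P+g_i)\,m_i'|$. The approximations solve
\begin{equation}\label{bvp}
-y\,s'+f(s)'=\eps\,\bigl(B(s)s'\bigr)'\ \text{ on }[-L,L],\qquad s(-L)=s_l,\quad s(L)=s_r .
\end{equation}
Traveling waves with speed $y$ are the solutions $z:\RR\to\Sigma$ of
\begin{equation}\label{tw}
B(z)\,\dot z=f(z)-y\,z-w ,
\end{equation}
where $w$ is a constant vector with $\sum w_i=q-y$. Let $z_\pm$ be rest points of \eqref{tw}, so that they satisfy the Rankine--Hugoniot relation. We say that $z_-$ is {\sl chained} to $z_+$ if, for every $\kappa>0$, there are rest points $z_-=z^0,z^1,\dots,z^k=z_+$ such that, for each $l$, either $|z^l-z^{l-1}|<\kappa$ or some traveling wave has the end states $z^{l-1}$ at $-\infty$ and $z^l$ at $+\infty$. For $y=0$, ``end state'' means limit point. If there are finitely many rest points, this is the usual viscous profile criterion, with several profiles of equal speed allowed.

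\begin{theorem}\label{T1}
Assume \eqref{H1} and let $s_l,s_r\in\Sigma$. For each $\eps\in(0,1]$, problem \eqref{bvp} has a $C^1$ solution $s^\eps$ with values in $\Sigma$. Any sequence of such solutions with $\eps\to0$ has a subsequence converging, outside a countable set, to a function $s$ with the following properties.
\begin{enumerate}
\item[(i)] Extended by $s_l$ and $s_r$ outside $[-L,L]$, $s(x/t)$ is a weak solution of \eqref{sys}--\eqref{data}.
\item[(ii)] The limits $s(y\pm)$ exist at every $y\ne0$. If they agree and $y$ is not an eigenvalue of $A(s(y\pm))$, then $s$ is constant near $y$.
\item[(iii)] At every $y\neq0$, $s(y-)$ is chained to $s(y+)$ with speed $y$. At $y=0$, every limit point of $s$ from the left is chained to every limit point from the right.
\end{enumerate}
\end{theorem}

For the variation bound we require in addition
\begin{equation}\label{H2}
m_i\in C^2[0,1],\qquad m_i''>0\ \text{ on }(0,1],
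\end{equation}
which holds for Corey exponents $n_i\ge2$. The flow is called {\sl co-current} if $P+g_i>0$ on $\Sigma$ for all $i$. This is the case if $q>0$ and gravity is absent or sufficiently weak.

\begin{theorem}\label{T2}
Assume \eqref{H1} and \eqref{H2}, and let $s_l,s_r\in\Sigma$. For every $\tau>0$ there is a constant $C_\tau$ such that all solutions of \eqref{bvp} in $\Sigma$, with $\eps\in(0,1]$, satisfy
$$TV_{-L}^{-\tau}(s^\eps)+TV_\tau^L(s^\eps)\le C_\tau .$$
If the flow is co-current, then $TV_{-L}^L(s^\eps)$ is bounded uniformly in $\eps$.
\end{theorem}

\begin{corollary}\label{C}
Consider a co-current flow of any number of phases, with Corey mobilities having rational exponents $n_i\ge2$ and arbitrary viscosities. For all $s_l,s_r\in\Sigma$, the Riemann problem has a self-similar solution of bounded variation in which every jump is a finite succession of traveling waves with the same speed.
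\end{corollary}

Bounded self-similar solutions of general systems need not have one-sided limits; see the discussion in \cite{PSM}. What rules this out here is convexity, through the following mechanism. An oscillation that dissipates little must follow a curve of rest points of \eqref{tw}. At the minimum of $P$ on such a curve, the eigenvalue $y$ is simple, and there the approximations cannot turn back.

Below, $c,C>0$ may depend on the model, $L$, the data, and $\tau$, but not on $\eps$. The reflection $x\mapsto-x$ changes the signs of $q$ and $g_i$ and preserves \eqref{H1} and \eqref{H2}. Estimates proved for $y\ge\tau$ therefore hold for $y\le-\tau$ as well.

\section{Traveling waves and self-similar approximations}

We write $m_i$ for $m_i(s_i)$ and introduce
$$d_i=d_i(s,y)=(P+g_i)\,m_i'(s_i)-y,\qquad\text{so that}\qquad ((A-y)u)_i=d_i\,u_i+m_i\,\nabla P\cdot u .$$
In the interior of $\Sigma$, set $\langle u,\tilde u\rangle=\sum u_i\tilde u_i/m_i$. For $u,\tilde u\in T$,
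\begin{equation}\label{sym}
\langle(A-y)u,\tilde u\rangle=\sum_i d_i\,u_i\tilde u_i/m_i,\qquad
\langle Bu,\tilde u\rangle=\langle u,\tilde u\rangle+\tilde u\cdot Ku .
\end{equation}
Thus $A$ and $B$ are self-adjoint and $B\ge\Id$. By continuity, on the whole of $\Sigma$ the matrix $B$ is invertible and $B^{-1}(A-y)$ has real eigenvalues.

For a solution of \eqref{bvp}, define $v$ and $w$ by the first two relations in
\begin{equation}\label{vw}
v=\eps B(s)s'=f(s)-y\,s-w,\qquad w'=-s,\qquad v'=(A-y)s' .
\end{equation}
The other two then follow. Note that $|v|$ is comparable to $\eps|s'|$. Since $v$ solves a linear equation, it never vanishes unless $s$ is constant, a case we disregard. Equation \eqref{tw} is the first relation in \eqref{vw} with $\eps=1$ and with $y,w$ frozen, and the next two formulas apply to it too.

Suppose that $v$ is bounded. By \eqref{B},
\begin{equation}\label{comp}
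\eps\,s_i'=-y\,s_i-w_i+O\bigl(m_i(s_i)\bigr),\qquad\text{where } m_i(s_i)=o(s_i)\text{ as }s_i\to0 .
\end{equation}
Next, let $I$ be a set of indices such that $s_i>0$ for $i\in I$ and $s_j'\le0$ for $j\notin I$, and put
$$\sigma=\sum_{j\notin I}s_j,\qquad h_i(\zeta)=\frac{y\,\zeta+w_i}{m_i(\zeta)}-g_i .$$
There is a constant $C_1$ such that, for every $p$ in the range of $P$,
\begin{equation}\label{diss}
\sum_{i\in I}\bigl(h_i(s_i)-p\bigr)\,s_i'+C_1\,\sigma'\le-c\,|v|\,|s'| .
\end{equation}
Indeed, $h_i(s_i)=P-v_i/m_i$ and $\sum_I s_i'=-\sigma'=\sum_{j\notin I}|s_j'|$. Hence the sum equals
$$-\eps\sum_{I}(s_i')^2/m_i-\eps\,s'\cdot Ks'+O(|\sigma'|),$$
and moreover $\eps(s_j')^2=O(|\sigma'|)$ for $j\notin I$.

\begin{lemma}\label{Ltw}
If a solution of \eqref{tw} stays in $\Sigma$ on a half-line, its limit points at infinity are rest points. If $y=0$, the function
$$E(z)=\sum_{w_i\ne0}w_i\int_1^{z_i}\frac{d\zeta}{m_i(\zeta)}-\sum_i g_iz_i$$
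is continuous near the rest points, and $\dot E\le-c|\dot z|^2$ along orbits in $\Sigma$.
\end{lemma}

\begin{proof}
By reflection it suffices to consider a forward half-line. We use \eqref{comp}. If $w_i\neq0$, then $z_i$ is eventually bounded away from $0$. If $w_i=0$ and $y\ne0$, then $z_i$ is eventually either bounded away from $0$ or non-increasing. If $w_i=y=0$, then either $z_i\equiv0$, or $z_i>0$ and $h_i=-g_i$.

So, eventually, \eqref{diss} applies with a set $I$ for which $\sum_I\int_1^{z_i}(h_i-p)\,d\zeta+C_1\sigma$ is bounded. Hence $\dot z$ is square integrable. It is uniformly continuous, so it tends to $0$.

When $y=0$ and $w_i\ne0$, the component $z_i$ cannot vanish at a rest point, nor at an interior point of an orbit in $\Sigma$. We can then take $\sigma\equiv0$, and \eqref{diss} is the inequality for $E$.
\end{proof}

\begin{lemma}\label{Lex}
For every $\eps\in(0,1]$, problem \eqref{bvp} has a solution in $\Sigma$. All such solutions satisfy $|v|+|w|\le C$.
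\end{lemma}

\begin{proof}
Replace $(q,g,K)$ by $(\theta q,\theta g,\theta K)$ with $\theta\in[0,1]$. We first bound $w$, uniformly in $\theta$ and $\eps$. Suppose that $|w(0)|\to\infty$ along a sequence of solutions in $\Sigma$. A subsequence of $s(\eps\xi/|w(0)|)$ then converges to a solution $z:\RR\to\Sigma$ of $B(z)\dot z=-\widehat w$, where $\widehat w\in T$ is a unit vector. This is \eqref{tw} with $q=g=y=0$, and it has no rest point, contrary to Lemma~\ref{Ltw}. Since $w'=-s$, both $w$ and $v$ are bounded.

Extend $f$ and $B$ to the hyperplane $\sum s_i=1$ by composing with $s\mapsto s^+/\sum_j s_j^+$. Given $u\in T$, solve \eqref{vw} on $[-L,L]$ with $s(-L)=s_l$ and $v(-L)=u$. The equations are locally Lipschitz with linear growth, so $\Phi_\theta(u)=s(L)-s_r\in T$ is continuous in $(\theta,u)$.

If $\Phi_\theta(u)=0$, then $s$ stays in $\Sigma$. Otherwise some $s_i$ is negative on an interval $(a,b)$ and vanishes at its ends. There $w_i=-\eps s_i'$, so $w_i(a)\ge0\ge w_i(b)$, whereas $w_i'=-s_i>0$ in between.

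The zeros of $\Phi_\theta$ are therefore bounded. For $\theta=0$ the equation is $\eps s''=-ys'$, and $\Phi_0(u)$ is a positive multiple of $u$ plus a constant. So $\Phi_1$ has Brouwer degree one on large balls, and it has a zero.
\end{proof}

The next lemma controls the phases that are nearly absent.

\begin{lemma}\label{Lpieces}
The interval $[\tau,L]$ splits into at most $N+1$ intervals, called {\sl pieces}, on each of which there is a set $I$ with
$$s_i\ge c\quad(i\in I),\qquad \eps\,s_j'\le-\tau s_j/4\quad(j\notin I).$$
\end{lemma}

\begin{proof}
By \eqref{comp} there is $c_0>0$ such that, whenever $y\ge\tau/2$ and $s_i\le c_0$,
\begin{equation}\label{small}
-Cs_i-w_i\le\eps s_i'\le-\tau s_i/4-w_i .
\end{equation}
Suppose that $s_i(L)=0$. Then $w_i(L)=-\eps s_i'(L)\ge0$, hence $w_i\ge0$ everywhere. Once $s_i\le c_0$, it remains so, and $\eps s_i'\le-\tau s_i/4$.

Suppose now that $s_i(L)>0$, and let $U=\max(\tau s_i/4,-w_i)$. By \eqref{small} and $w_i'=-s_i$, we have $U'\le4U/\tau$ almost everywhere on $\{U<\tau c_0/4\}$. Since $U(L)\ge\tau s_i(L)/4$, it follows that $U\ge c'>0$ on $[\tau/2,L]$. For $c$ small, $s_i\le c$ then forces $-w_i\ge c'$ and $\eps s_i'\ge c'/2$. The set $\{s_i\le c\}$ is thus an initial part of $[\tau/2,L]$, of length at most $2c/c'<\tau/2$.
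\end{proof}

Fix a piece and a point $y_*$ in it, and let a star denote values at $y_*$. Define
\begin{equation}\label{e}
e(y)=\sum_{i\in I}\int_{s_i^*}^{s_i(y)}\bigl(h_i(\zeta)-P^*\bigr)\,d\zeta+C_1\,\sigma(y).
\end{equation}
This function is built from the entropy with second derivatives $1/m_i$, of the type used by Bernis and Friedman \cite{BF} for thin films. That entropy may be infinite on $\del\Sigma$, which is why only the phases in $I$ are retained. Since $\del_yh_i(\zeta)=(\zeta-s_i)/m_i(\zeta)$, inequality \eqref{diss} gives
\begin{equation}\label{eprime}
e'\le-c\,|v|\,|s'|-c\sum_{i\in I}(s_i-s_i^*)^2 .
\end{equation}
As $e$ is bounded on each piece, we obtain
\begin{equation}\label{D}
\int_\tau^L|v|\,|s'|\,dy\le C .
\end{equation}

\section{The generalized eigenvalue problem}

We expand $s'$ along the solutions of $(A-y)\,\hr=\mu\,B\,\hr$, as in \cite{JL}. The estimates have to be uniform near $\del\Sigma$ and near multiple eigenvalues. Fix $\eta=1/(100N)$. Let $\rho_k=\rho_k(s,y)$ be the $k$-th smallest of $|d_1|,\dots,|d_N|$, with $\rho_k=1$ for $k>N$.

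\begin{lemma}\label{Lbasis}
At each point of $\Sigma\times[\tau,L]$ there is a basis $(\hr_k)$ of $T$, uniformly bounded together with its dual basis, in which
$$B^{-1}(A-y)=\operatorname{diag}(\mu_k)+\mathcal E,\qquad \mu_k\in\RR,\qquad\sum_l|\mathcal E_{kl}|\le\eta\,|\mu_k| .$$
Moreover, there is $c_1>0$ such that, if $0<R\le1$ and $\rho_3\ge R$, at most one $\mu_k$ satisfies $|\mu_k|<c_1R$.
\end{lemma}

\begin{proof}
We construct the basis so that, in addition, $\hr_k$ is an exact eigenvector whenever $|\mu_k|<c$. By compactness and passage to the limit, it suffices to treat interior states near a given point $(z,y_0)$. Split $T$ into the spectral subspace of the eigenvalues that tend to $0$ at $(z,y_0)$, and the complementary spectral subspace.

On the second subspace, take a Jordan basis at $(z,y_0)$, scaled so that the off-diagonal entries are small, and carry it to nearby points with the spectral projection.

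On the first subspace, take unit eigenvectors that are orthogonal for $\langle B\cdot,\cdot\rangle$. If $z_j=0$, then $d_j$ is close to $-y_0$, and the eigenvalue equation shows that the $j$-th components of $\hr_k$ and $B\hr_k$ are $O(m_j)$. The dual forms $\langle B\hr_k,\cdot\rangle/\langle B\hr_k,\hr_k\rangle$ are therefore bounded.

For the last assertion, there is an index $i$ with $m_i\ge c$ such that $|d_j|\ge cR$ for all $j\ne i$ except at most one. Indeed, if some $|d_i|<\min(R,\tau/2)$, then $(P+g_i)m_i'\ge\tau/2$ and we choose this $i$. Otherwise we choose $i$ with $s_i\ge1/N$.

Suppose that two of the $\mu_k$ are smaller than $c_1R$ in modulus. The span of their eigenvectors contains a unit vector $u$ with $u_i=0$, and $|(A-y)u|\le Cc_1R$. The $i$-th component gives $|\nabla P\cdot u|\le Cc_1R$, hence $|d_ju_j|\le Cc_1R$ for all $j$. So all components of $u$ but one are $O(c_1)$. Since they sum to zero, this is impossible for $c_1$ small.
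\end{proof}

We write $Z(y)=(s(y),y)$.

\begin{lemma}\label{Lchord}
There are $\kappa_0,C>0$ with the following property. Let $0<R\le1$, and let $J=[y_1,y_2]\subset[\tau,L]$ satisfy $\osc_JZ+\osc_JA(s)\le\kappa_0R$. If either $\rho_3\ge R$ at some point of $J$, or $|J|\le\eps/R$, then
$$\int_J|s'|\,dy\le C\,|s(y_2)-s(y_1)| .$$
\end{lemma}

\begin{proof}
Use the basis of Lemma~\ref{Lbasis} at one point $y_*\in J$, chosen with $\rho_3\ge R$ in the first case. Let $a_k$ be the coordinates of $\eps^{-1}B(s^*)^{-1}v$, and $|a|=\max|a_k|$. By \eqref{vw},
$$\eps a_k'=\mu_ka_k+\phi_k,\qquad|\phi_k|\le(\eta|\mu_k|+C\kappa_0R)\,|a|,\qquad s'=\sum_ka_k\hr_k+O(\kappa_0)|a| .$$
It thus suffices to prove $\int|a|\le C|\int a|$.

Integrate the $k$-th equation from the end of $J$ at which $e^{\mu_ky/\eps}$ is largest. Then $a_k$ is a multiple of this exponential, plus a remainder whose $L^1$ norm is at most $\min(1/|\mu_k|,|J|/\eps)\int|\phi_k|$. The exponential has one sign. So, for $\kappa_0$ small,
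\begin{equation}\label{ak}
\int|a_k|\le\Bigl|\int a_k\Bigr|+4\eta\int|a|\qquad\text{if }|J|\le\eps/R\ \text{ or }\ |\mu_k|\ge\eta c_1R .
\end{equation}
If this applies to every $k$, we conclude by summing.

In the remaining case we may assume $|\mu_1|<\eta c_1R$ and $|\mu_k|\ge c_1R$ for $k\ne1$. Then $\eps|a_1'|\le3\eta c_1R|a|$. If $k\neq1$ and $|a_k|=|a|$, then $\eps|a_k|'$ has the sign of $\mu_k$ and modulus at least $c_1R|a|/2$. Hence, if the maximum $|a|$ is attained by an index $k\ne1$ with $\mu_k>0$, the same is true at all later points. The analogous statement holds for $\mu_k<0$ and earlier points.

Consequently the set where $|a_1|>\max_{k\ne1}|a_k|$ is an interval, and $a_1$ has one sign on it. This gives
$$\int|a_1|\le\Bigl|\int a_1\Bigr|+2\sum_{k\ne1}\int|a_k| .$$
Together with \eqref{ak} for $k\ne1$ and $12N\eta<1/2$, this proves the claim.
\end{proof}

\section{Oscillation estimates and convergence}

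Let $J\subset[\tau,L]$ be a closed interval. We use two scale functions $\rho>0$ on $J$.
\begin{enumerate}
\item[(a)] $\rho=e^{-P(s)}$.
\item[(b)] Under \eqref{H2}, $\rho=\delta+\max_{i\in I_0}|d_i|$, where $I_0$ is a non-empty set of indices and $0<\delta\le\min_J|v|^{1/2}$.
\end{enumerate}
Both are Lipschitz functions of $Z$. Given a small $\gamma>0$, cut $J$ into consecutive {\sl steps} $J_1,\dots,J_M$. A step starting at $t$ ends at the first $y$ with $|Z(y)-Z(t)|=\gamma\rho(t)$, or at the end of $J$. We take $\gamma$ small enough that $\rho(t)/2\le\rho\le2\rho(t)$ on the step. Put
$$\lambda_l=\max_{J_l}\rho,\qquad\omega(J)=\int_J\Bigl(1+\min\bigl(1,|v|/\rho^2\bigr)\,|s'|\Bigr)\,dy .$$

\begin{lemma}\label{Lsteps}
For each small $\gamma$ there are $\theta,C>0$ such that
$$\sum_l\lambda_l\le C\,\bigl(\omega(J)+\max_J\rho\bigr).$$
This holds in case (a), and it holds in case (b) provided that, for some $R\in(0,1]$, one has $\rho\le\theta R$ and $|d_j|\ge R$ on $J$ for all $j\notin I_0$.
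\end{lemma}

We will need Taylor's formula in the following form, valid under \eqref{H2}. With $\Delta$ denoting increments from a point $y_*$ to $y$, \eqref{vw} gives
\begin{equation}\label{taylor}
\Delta v_i=m_i(s_i)\,\Delta P+d_i^*\,\Delta s_i+\tfrac12(P^*+g_i)\,m_i''(\zeta_i)\,(\Delta s_i)^2-\int_{y_*}^y\bigl(s_i(y)-s_i(x)\bigr)\,dx ,
\end{equation}
for some $\zeta_i$ between $s_i^*$ and $s_i$. Note also that $|d_i|\le\tau/2$ implies $s_i\ge c$ and $P+g_i\ge c$.

\begin{proof}[Proof of Lemma~\ref{Lsteps}]
We claim that, for $1<l<M-1$ and $\widehat J=J_{l-1}\cup J_l\cup J_{l+1}$,
\begin{equation}\label{alt}
\max(\lambda_{l-1},\lambda_{l+1})\ge(1+\theta)\lambda_l\qquad\text{or}\qquad\omega(\widehat J)\ge\theta\lambda_l .
\end{equation}
This implies the lemma. Call $l$ terminal if $l\in\{1,M-1,M\}$ or if the second alternative holds. Starting from any $l$ and moving to a neighbor as in the first alternative, we reach a terminal $l'$ with $\lambda_l\le(1+\theta)^{-|l-l'|}\lambda_{l'}$. It remains to sum a geometric series for each $l'$.

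Suppose that \eqref{alt} fails along a sequence with $\theta\to0$. We omit the index of the sequence and pass to subsequences freely. Let $\lambda=\lambda_l=\rho(t)$ with $t\in J_l$. On $\widehat J$ we have
$$c\lambda\le\rho\le(1+o(1))\lambda,\qquad|\widehat J|=o(\lambda),\qquad\osc s\le C\lambda .$$
The steps $J_{l\pm1}$ are complete, so $|s-s(t)|$ exceeds $c\lambda$ both before and after $t$.

Call a point {\sl good} if $|v|\le\sqrt\theta\,\lambda^2$ there. The other points carry an arclength at most $C\sqrt\theta\,\lambda$. Hence every value of $Z$ on $\widehat J$ is within $o(\lambda)$ of its value at a good point. The arcs $(s-s(t))/\lambda$ converge in the Hausdorff distance to a compact connected set $\Gamma\ni0$, which is not a single point. We will show:
\begin{equation}\label{star}
\begin{gathered}
|d_i(Z(t))|\ge c\lambda\ \text{ for all }i,\text{ and}\\
\Gamma\text{ meets each small sphere }\{|u|=\alpha\}\text{ in at most one point.}
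\end{gathered}
\end{equation}
Granting this, fix a small $\alpha$ and consider the maximal interval around $t$ on which $|s-s(t)|\le\alpha\lambda$. Its arclength is at least $2\alpha\lambda$, while by \eqref{star} the values of $s$ at its two ends differ by $o(\lambda)$. This contradicts Lemma~\ref{Lchord}, applied with a small multiple of $\lambda$ in place of $R$. The oscillation hypothesis of that lemma holds for small $\alpha$, by continuity of $A$ in case (a) and by Lipschitz continuity in case (b).

\smallskip\noindent{\sl Proof of \eqref{star} in case (a).} Here $\lambda$ is of order one. Let $(s(t),t,w(t))\to(z,y_0,w_0)$, and let $\Gamma'$ be the limit of the arcs $s(\widehat J)$. It is a dilated and translated copy of $\Gamma$, and $p_0=P(z)$ is the minimum of $P$ on it. By approximation with good points, each $\tilde z\in\Gamma'$ satisfies $\psi_i(\tilde z_i,P(\tilde z))=0$ for all $i$, where
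\begin{equation}\label{psi}
\psi_i(\zeta,p)=(p+g_i)\,m_i(\zeta)-y_0\,\zeta-w_{0,i} .
\end{equation}
Since $y_0>0$, the function $\psi_i(\cdot,p)$ is strictly convex or strictly decreasing, and has at most two zeros. As $\Gamma'$ is infinite, $P$ takes some value $p_1>p_0$ on it.

If $d_i(z,y_0)=0$, then $z_i>0$ and $p_0+g_i>0$. By strict convexity, $\psi_i(\cdot,p_0)$ is positive except at $z_i$. Then $\psi_i(\cdot,p_1)=\psi_i(\cdot,p_0)+(p_1-p_0)m_i$ has no zero, a contradiction.

So all $d_i(z,y_0)\ne0$. By the implicit function theorem, $\Gamma'$ lies near $z$ on a $C^1$ half-curve $S(p)$, $p\ge p_0$, with $S'(p_0)=(-m_i/d_i)_i\ne0$. The distance $|S(p)-z|$ is strictly increasing for $p$ close to $p_0$, and \eqref{star} follows.

\smallskip\noindent{\sl Proof of \eqref{star} in case (b).} Now $\lambda=o(R)$, and $\delta=o(\lambda)$ because good points exist. Apply \eqref{taylor} between good points, with $Z(y_*)$ within $o(\lambda)$ of $Z(t)$. Its left-hand side and its integral term are $o(\lambda^2)$. An index $i\in I_0$ gives $\Delta P=O(\lambda^2)$, and then the indices $j\notin I_0$ give $\Delta s_j=O(\lambda^2/R)=o(\lambda)$.

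For $i\in I_0$, let $\bar d_i$, $\bar m_i>0$, and $b_i>0$ be the limits of $d_i/\lambda$, $m_i$, and $(P+g_i)m_i''$ at $t$. For each $u\in\Gamma$ there is a number $p$, a limit of $\Delta P/\lambda^2$, such that
$$u_j=0\quad(j\notin I_0),\qquad(\bar d_i+b_iu_i)^2=\bar d_i^{\,2}-2\,b_i\bar m_i\,p\quad(i\in I_0).$$
Here $\bar d_i+b_iu_i$ is the limit of $d_i/\lambda$ at the points that approximate $u$. Therefore $\max|\bar d_i+b_iu_i|\le1=\max|\bar d_i|$, which forces $p\ge0$.

If some $\bar d_i=0$, then $p=0$ for every $u$, and $\Gamma$ is finite, which is impossible. So all $\bar d_i\ne0$. Near $u=0$, each $u_i$ with $i\in I_0$ is then a function of $p\ge0$ whose modulus is strictly increasing. This proves \eqref{star}.
\end{proof}

In case (a), \eqref{D} gives $\omega([\tau,L])\le C$, and $\lambda_l\ge c$. We have thus proved the following.

\begin{lemma}\label{Losc}
For every $\gamma>0$, $[\tau,L]$ splits into a number of intervals bounded independently of $\eps$, on each of which $\osc Z\le\gamma$.
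\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
{\sl Convergence.} Existence is Lemma~\ref{Lex}. Apply Lemma~\ref{Losc} and its reflection with $\tau=\gamma=1/k$ for all $k$. Take a diagonal subsequence $s^n$ along which the division points converge, $s^n$ converges at rational points, and $w^n\to w$ uniformly. Then $s^n$ converges outside a countable set, and the limit $s$ has one-sided limits at all $y\ne0$. We make it right-continuous there. By \eqref{D}, $v^n\to0$ in $L^2$ away from $y=0$. Hence
\begin{equation}\label{lim}
f(s(y\pm))-y\,s(y\pm)=w(y)\quad(y\neq0),\qquad w'=-s .
\end{equation}

{\sl The end points.} A subsequence of $s^n(L+\eps_n\xi)$, $\xi\le0$, converges to a solution $z$ of \eqref{tw} with parameters $(L,w(L))$ and $z(0)=s_r$. By Lemma~\ref{Ltw}, it accumulates at a rest point $\bar z$ as $\xi\to-\infty$. At speed $L$ all $d_i\le-1$, so by \eqref{sym} and continuity the eigenvalues of $B^{-1}(A-L)$ are at most $-c$. Thus $\bar z$ is stable in forward time, which forces $z(0)=\bar z$.

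It follows that $w(L)=f(s_r)-Ls_r$. Since $L>\operatorname{Lip}(f)$, also $s(L-)=s_r$. The same argument applies at $-L$. So \eqref{lim} extends to the whole line with $w$ Lipschitz continuous, and this is (i).

{\sl Constant states.} If $s$ is continuous at $y_0\neq0$, then \eqref{lim} gives Dafermos' identity
$$f(s(y))-f(s(y_0))-y\,(s(y)-s(y_0))=-\int_{y_0}^y(s-s(y_0))\,dx .$$
If $A(s(y_0))-y_0$ is invertible, Gronwall's lemma shows that $s$ is constant near $y_0$. This completes (ii).

{\sl Admissibility.} Let $z_\pm$ be the limits at $y_0$, or limit points if $y_0=0$. They belong to the set $\mathcal R$ of rest points of \eqref{tw} with parameters $(y_0,w(y_0))$. Fix $\kappa>0$, and let $\mathcal A\subset\mathcal R$ be the set of points that can be reached from $z_-$ by the two kinds of moves in the definition. The sets $\mathcal A$ and $\mathcal R\setminus\mathcal A$ are compact and at distance at least $\kappa$. Suppose that $z_+\notin\mathcal A$.

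Restricting $s^n(y_0+\eps_n\xi)$ to suitable intervals, we obtain arcs $z^n$ that solve \eqref{tw} up to a uniformly vanishing error. Their initial points tend to $\mathcal A$ and their final points tend to $\mathcal R\setminus\mathcal A$. We can also arrange that
\begin{equation}\label{L2}
\int|\dot z^n|^2\,d\xi\le C .
\end{equation}
For $y_0\ne0$ this is \eqref{D}. For $y_0=0$, fix $\alpha<\kappa/2$ and restart the arcs at the last time when their distance to $\mathcal A$ is $\alpha$. In the limit we get an exact forward orbit that stays at distance at least $\alpha$ from $\mathcal A$. By Lemma~\ref{Ltw} it accumulates on $\mathcal R\setminus\mathcal A$, and it satisfies \eqref{L2} uniformly for small $\alpha$. We then use long portions of these orbits, with $\alpha\to0$, as the arcs $z^n$.

Suppose that $z^n(\xi_n)$ tends to $\mathcal A$. Center the arcs at the first later time when their distance to $\mathcal A$ is $\kappa/2$. A rest point cannot be reached in finite time, so a subsequence converges to an orbit defined on $\RR$. For $y_0\ne0$ this orbit has limits at $\pm\infty$, by Lemma~\ref{Losc}. By Lemma~\ref{Ltw}, its limit points at $-\infty$ lie in $\mathcal A$. By the definition of $\mathcal A$, so do those at $+\infty$.

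Hence, along a subsequence, $z^n$ again tends to $\mathcal A$ at later times, and the argument can be repeated indefinitely. Each repetition crosses the region $\kappa/4\le\operatorname{dist}(\cdot,\mathcal A)\le\kappa/2$, which contains no rest point, and so adds a fixed positive amount to \eqref{L2}. This contradiction proves (iii).
\end{proof}

\section{Total variation estimates}

We now assume \eqref{H2}, so that $A$ and the $d_i$ are Lipschitz continuous.

\subsection*{Umbilic points}

We prove the following statement by induction on $k=3,\dots,N+1$.
\begin{quote}
$(\mathcal P_k)$ There are $\kappa_k,C>0$ such that, if $0<R\le1$ and $J$ is an interval in a piece with $\rho_k\ge R$ on $J$ and $\osc_JZ\le\kappa_kR$, then $\int_J|s'|\,dy\le CR$.
\end{quote}
Lemma~\ref{Lchord} gives $(\mathcal P_3)$. Since $\rho_{N+1}=1$, the first part of Theorem~\ref{T2} follows from $(\mathcal P_{N+1})$ with $R=1$, together with Lemma~\ref{Losc}.

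Assume $(\mathcal P_k)$ with $k\le N$. Let $\rho_{k+1}\ge R$ on $J$ and $\osc_JZ\le\kappa R$. The number $\kappa$ will be chosen small, and the constants below do not depend on it. If $\rho_k\ge\sqrt\kappa R$ on $J$, then $(\mathcal P_k)$ applies with $\sqrt\kappa R$ in place of $R$. Otherwise there is a set $I_0$ of $k$ indices such that, throughout $J$,
$$|d_i|\le2\sqrt\kappa\,R\quad(i\in I_0),\qquad|d_j|\ge R\quad(j\notin I_0).$$
We use the scale function (b) with $\delta\le\kappa R$. Thus $\rho=\delta+\rho_k\le3\sqrt\kappa R$.

\medskip\noindent{\sl Step 1: reduction of the interval.} By Lemma~\ref{Lchord}, a subinterval of length at most $\eps/R$ carries a variation at most $C\kappa R$. The set $\{\sigma>R^3\}$ is an initial part of $J$, of length at most $C\eps\log(1/R)\le C\eps/R$ by Lemma~\ref{Lpieces}. Its contribution is therefore at most $CR$.

On an interval where $|v|>R^2$ we have $|s'|\ge cR^2/\eps$. For $\kappa$ small, such an interval must be shorter than $\eps/R$, so it also contributes at most $CR$. Removing at most three intervals, we may assume that
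\begin{equation}\label{trim}
\sigma\le R^3\ \text{ on }J,\qquad|v|\le R^2\ \text{ at both ends of }J .
\end{equation}

\noindent{\sl Step 2: distance to a reference point.} Set $\Lambda=\rho+|v|^{1/2}+\sigma^{1/3}$. Choose $y_*\in J$ minimizing $\Lambda$, and let $r=|Z-Z^*|$. We claim that
\begin{equation}\label{rL}
r\le C\Lambda\quad\text{on }J .
\end{equation}
This is clear where $\Lambda\ge R$, so let $\Lambda\le R$. In \eqref{taylor}, the left-hand side is $O(\Lambda^2)$ and the last two terms are $O(\kappa Rr)$. An index in $I_0$ gives $|\Delta P|\le C(\Lambda^2+\sqrt\kappa Rr)$. The indices $j\notin I_0$ then give the same bound for $R|\Delta s_j|$. Hence
$$|\Delta P|+\sum_{j\notin I_0}|\Delta s_j|\le C(\Lambda+\sqrt\kappa\,r).$$
For $i\in I_0$ we have $|\Delta d_i|\le2\Lambda$. By the definition of $d_i$ and the mean value theorem,
$$b_i\,\Delta s_i=\Delta y+O(\Lambda+\sqrt\kappa\,r),\qquad c\le b_i\le C .$$
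Dividing by $b_i$ and using $\sum_{i=1}^N\Delta s_i=0$, we obtain $\Delta y=O(\Lambda+\sqrt\kappa r)$. Thus $r\le C(\Lambda+\sqrt\kappa r)$, and \eqref{rL} follows.

\medskip\noindent{\sl Step 3: a gradient inequality.} Let $e$ be the function \eqref{e} based at this $y_*$. For $i\in I$, the integrand in \eqref{e} has the end values
$$h_i(s_i)-P^*=\Delta P-\frac{v_i}{m_i},\qquad h_i(s_i^*)-P^*=-\frac1{m_i^*}\Bigl(v_i^*+\int_{y_*}^y(s_i-s_i^*)\,dx\Bigr),$$
and a bounded second derivative. The trapezoidal rule and $\sum_I\Delta s_i=-\Delta\sigma$ give
$$|e|\le C\bigl(r\Lambda^2+r^3+\sigma+\sigma^*\bigr)+Cr\sum_{i\in I}\Bigl|\int_{y_*}^y(s_i-s_i^*)\,dx\Bigr| .$$
By the Cauchy--Schwarz inequality and \eqref{eprime}, the last sum is at most $Cr^{1/2}|e-C_1\sigma^*|^{1/2}$. With \eqref{rL} we find $|e|\le C\Lambda^3+C\Lambda^{3/2}|e|^{1/2}$, that is,
$$|e|\le C\Lambda^3 .$$
We now argue as in \L ojasiewicz's length estimate for gradient flows \cite{Lo}. The function $e$ is strictly decreasing, and $|e|\le CR^3$ at both ends of $J$ by \eqref{trim}. Therefore
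$$\int_J\frac{|v|\,|s'|}{\Lambda^2}\,dy\le C\int_J\frac{-e'}{|e|^{2/3}}\,dy\le CR .$$
Where $|v|\ge\sigma^{2/3}$, we have $\min(1,|v|/\rho^2)\le C|v|/\Lambda^2$. Elsewhere, $|s'|\le C\sigma^{2/3}/\eps\le-C(\sigma^{2/3})'$ by Lemma~\ref{Lpieces}. Since $|J|\le R$, we conclude that
$$\omega(J)\le CR .$$

\noindent{\sl Step 4: summation.} Fix a small $\gamma\le\kappa_k/8$, let $\theta$ be given by Lemma~\ref{Lsteps}, and require $3\sqrt\kappa\le\theta$. That lemma yields $\sum\lambda_l\le CR$.

Consider a step $J_l$ starting at $t$. If $\rho_k\ge\rho(t)/4$ on $J_l$, then $(\mathcal P_k)$ bounds its variation by $C\lambda_l$. Otherwise $\delta\ge\rho(t)/4$, because $\rho\ge\rho(t)/2$. In that case $|v|\ge\delta^2\ge\rho^2/64$ on $J_l$, and the variation is at most $64\,\omega(J_l)$. Summing over $l$ proves $(\mathcal P_{k+1})$.

\subsection*{The speed zero in co-current flow}

Suppose that the flow is co-current and that $TV_{-L}^L(s^n)\to\infty$ along some sequence. Then $\eps_n\to0$, since $\eps|s'|\le C$, and we may assume convergence as in Theorem~\ref{T1}. It suffices to bound the variation on $[-\tau,\tau]$, for one $\tau>0$ and all large $n$.

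For $y\le0$, equation \eqref{tw} has at most one rest point. Indeed, for $p$ in the range of $P$, the functions \eqref{psi} with these parameters are strictly increasing in $\zeta$ and non-decreasing in $p$. Two rest points with $P(z)\le P(\tilde z)$ therefore satisfy $\tilde z_i\le z_i$ for all $i$, and must coincide.

Hence $s$ has no jump in $y<0$. There all $d_i>0$, so $A-y$ is invertible, and Theorem~\ref{T1}(ii) gives $s=s_l$. Thus $s_l$ is the only rest point for the parameters $(0,w(0))$. By Lemma~\ref{Ltw}, it is also the only orbit that stays in $\Sigma$ for all time. Rescaling, we see that $s^n(y_n)\to s_l$ whenever $y_n\to0$. So $s^n$ is as close to $s_l$ as we wish on $[-\tau,\tau]$, for $\tau$ small and $n$ large. We write $o(1)$ in this sense and omit $n$.

Let $I$ now be the set of phases present in $s_l$, with $\sigma=\sum_{j\notin I}s_j$ and $T_I=\{u\in T: u_j=0\text{ for }j\notin I\}$. The vector $V=Bs'$ solves
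$$\eps V'=(\mathcal M+o(1))V,\qquad\mathcal M=A(s_l)B(s_l)^{-1}.$$
At $(s_l,0)$ we have $d_i>0$ for $i\in I$, and $d_j=m_j=0$ for $j\notin I$. So $\mathcal M$ maps $T$ into $T_I$. By \eqref{sym} applied to the phases in $I$, it is diagonalizable on $T_I$ with positive eigenvalues.

Split $V=V^++V^0$ along $T_I\oplus\ker\mathcal M$. Then $\nu=\sum_{j\notin I}|V_j|$ is a norm of $V^0$ and, in a suitable Euclidean norm on $T_I$,
\begin{equation}\label{cone}
\eps|V^+|'\ge c|V^+|-o(1)|V|,\qquad\eps|\nu'|\le o(1)|V| .
\end{equation}
For $u\in\ker A(s_l)$ we have $d_iu_i=-m_i\nabla P\cdot u$ for $i\in I$. Hence $\nabla P\cdot u=\beta\sum_{j\notin I}u_j$, with $\beta=(\sum_Im_i/d_i)^{-1}>0$. For $j\notin I$, we also have $s_j'=V_j+O(m_j)|V|$ and $d_j=o(1)$. Therefore
\begin{equation}\label{Vj}
\eps V_j'=d_jV_j+m_j\Bigl(\beta\sum_{k\notin I}V_k+O(|V^+|)+o(1)|V|\Bigr),\qquad j\notin I .
\end{equation}
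Fix $\alpha>0$ so small that the term $O(|V^+|)$ is at most $\beta\nu/2$ when $|V^+|\le\alpha\nu$, and then take $\tau$ small. By \eqref{cone}, the set $\{|V^+|\ge\alpha\nu\}$ is a final part of $[-\tau,\tau]$, on which $\eps|V^+|'\ge c|V|$. There $\int|V|\le C\max|v|\le C$.

It remains to treat the initial part, where $|V^+|<\alpha\nu$. Let $j\notin I$. Since $s_j(-L)=0$, we have $w_j(-L)=-\eps s_j'(-L)\le0$, so $w_j\le0$ everywhere. Hence $\eps V_j=f_j-ys_j-w_j\ge0$ for $y\le0$.

These signs persist on the whole initial part. Indeed, at a point where all these $V_j$ are non-negative, the bracket in \eqref{Vj} is strictly positive, so $\eps V_j'\ge d_jV_j$ slightly beyond that point. Consequently
$$|V|\le C\sum_{j\notin I}V_j=C\sigma'+o(1)|V|,$$
and again $\int|V|\le C$. This completes the proof of Theorem~\ref{T2}.

\section{Power laws and further remarks}

\begin{proof}[Proof of Corollary~\ref{C}]
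By Theorems~\ref{T1} and~\ref{T2}, the solution has bounded variation. It has no jump at $y=0$, since the rest point there is unique. It remains to show that \eqref{tw} has finitely many rest points when $y>0$.

The set of rest points is semi-algebraic, and contains at most $2^N$ points for each value of $P$. If it were infinite, there would be algebraic functions $\zeta_i(p)$, defined on an interval, with
$$(p+g_i)\,\zeta_i^{n_i}=\nu_i\,(y\zeta_i+w_i),\qquad\sum_i\zeta_i=1 .$$
Continue these identities analytically along a path on which $|p|\to\infty$. Then $|p+g_i|\,|\zeta_i|^{n_i}\le C(1+|\zeta_i|)$. Since $n_i>1$, every $\zeta_i$ tends to $0$, which contradicts $\sum\zeta_i=1$.
\end{proof}

We close with what is not proved here. No uniqueness is claimed, either for \eqref{bvp} or for its limits. In counter-current flow, we do not bound the variation near $y=0$. The identity term in \eqref{B} is needed, so purely capillary diffusion, which degenerates on $\del\Sigma$, is not covered. Finally, we use throughout that each mobility depends only on its own saturation. This excludes Stone-type models, for which \eqref{sym} fails and elliptic regions may occur.

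\end{document}
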